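# The exact minimax risk of filament estimation, with adaptive posteriors and exact-coverage credible sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax Hausdorff risk, including its leading constant, for estimating a $k$-dimensional ridge (filament) of a regression function on $[0,1]^d$. The result holds for all $1\le k<d$ and all Hölder exponents $\alpha>3$. The same constant gives the smallest possible radius of a confidence ball. We also show that the spline posterior of Li and Ghosal attains the optimal rate without knowledge of $\alpha$ when its resolution is chosen from the data. With logarithmic undersmoothing, its Hausdorff credible balls have asymptotically exact coverage and need no inflation.

## 1. Previous results and what is new

Li and Ghosal [11] study filaments of a regression function for $d=2$, $k=1$ and known $\alpha\ge4$. Their Theorem 5.8 gives the Hausdorff posterior contraction rate $(\log n/n)^{(\alpha-2)/(2\alpha+2)}$. Their Theorem 5.9 gives credible sets whose coverage tends to one after inflation by an unspecified large constant.

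For density ridges, Genovese et al. [7] obtained the rate $(\log n/n)^{2/(d+8)}$. Qiao [15] recently obtained the same order for a variant called the stable ridge. Limit laws and frequentist confidence regions for kernel plug-in estimators appear in [2, 13, 14, 16]. These include first-order expansions of the error and the observation that flat ridges are easier to estimate. All these results concern particular estimators. I know of no matching minimax lower bound, even for the rate.

Exact minimax constants are known for estimating a real function, or one derivative, in supremum norm (Korostelev [8], Donoho [5], Korostelev and Nussbaum [9], Bertin [1]). Adaptive supremum-norm posterior contraction in regression is proved in [19, 20].

This paper proves three results.

1. **The exact minimax risk (Theorem 1).** This is the main result. It shows that the exponent in [11] cannot be improved, and it replaces an order bound by an asymptotic equality in every dimension and codimension. The link with optimal recovery is Donoho's idea. Here the target is nonlinear and its location is unknown. In codimension at least two its displacement is also a vector. We therefore replace the linear estimators and two-point alternatives of the scalar theory by Chebyshev centres and $(d+1)$-point alternatives.
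2. **Adaptive contraction (Theorem 2).** This extends Theorem 5.8 of [11] to unknown $\alpha\ge3$ and all $d,k$, with a faster rate on flat ridges. The selection rule is a version of Lepski's method [10], used for posteriors in [20].
3. **Exact coverage (Theorem 3).** This removes the inflation and the unknown constants from Theorem 5.9 of [11], at the cost of a logarithmic factor in the radius.

The estimator of Theorem 1 uses $\alpha$, the Hölder constant and the noise level. I do not claim that it is efficiently computable, or that the posterior attains the exact constant. Ridges that meet the boundary are not treated.

## 2. Setting and results

### Model

Let $Q=[0,1]^d$. We observe
$$Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dots,n,$$
where $X_i\in Q$ and the errors are i.i.d. with mean zero and variance $\sigma^2>0$. Put
$$h=h_n(\alpha)=(\log n/n)^{1/(2\alpha+d)},\qquad \psi_n=h^{\alpha-2}.$$

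We condition on the design. Let $\mu_n$ be its empirical measure and let $p$ be a positive continuous density on $Q$. The design condition is:

**(D$_\alpha$)** For each $c>0$, $\mu_n(I)/\int_Ip\to1$ uniformly over axis-parallel cubes $I\subset Q$ of side at least $ch_n(\alpha)$.

This holds for regular grids. By Bernstein's inequality it holds almost surely for an i.i.d. design from $p$. It also follows from the fixed-design condition of [11].

Write $\alpha=\ell+\beta$ with $\ell$ an integer and $0<\beta\le1$. Fix any norm on $\ell$-tensors and set
$$[f]_\alpha=\sup_{x\ne x'}\frac{\|D^\ell f(x)-D^\ell f(x')\|}{|x-x'|^\beta},\qquad \mathcal H=\{f\in C^\ell(Q):[f]_\alpha\le L\},$$
where $L>0$. Taylor's formula on subcubes of side $t$, with equivalence of norms on polynomials, gives
$$\|D^iu\|_\infty\le C\big(t^{-i}\|u\|_\infty+t^{\alpha-i}[u]_\alpha\big),\qquad 0<t\le1,\quad i\le\ell. \tag{1}$$
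Constants $c,C$ may change from line to line and do not depend on $n$.

### Ridges

Fix $1\le k<d$ and a compact region of interest $K\subset Q$, possibly $K=Q$. Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\nabla^2f(x)$. The ridge $R(f)$ is the set of $x\in K$ at which $\lambda_{k+1}\le0$ and some corresponding orthonormal eigenbasis satisfies $v_j^T\nabla f(x)=0$ for all $j>k$. This is a closed condition on $(\nabla f(x),\nabla^2f(x))$.

We write $d_H$ for Hausdorff distance, with $d_H(\emptyset,S)=\sqrt d$ for $S\ne\emptyset$.

Where $\lambda_k>\lambda_{k+1}$, let $P_f(x)$ be the orthogonal projection onto the span of $v_{k+1},\dots,v_d$, and put $F_f=P_f\nabla f$. Call $f\in C^3(Q)$ **regular** if $R(f)$ is a nonempty subset of the interior of $K$ and, at each $x\in R(f)$,
$$\lambda_{k+1}<\min(0,\lambda_k),\qquad G_x:=DF_f(x)\ \text{ has rank } d-k.$$
For regular functions and their small $C^2$ perturbations, $R(f)$ equals the usual ridge, defined with $\lambda_{k+1}<0$ (see the proof of Lemma 1).

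In the plane, put $\phi=v_2^T\nabla f$. The rank condition says $\nabla\phi\ne0$, which is weaker than condition (A3) of [11]. Under (A1)–(A3) of [11], a function with a compact interior filament is regular on a neighbourhood $K$ of that filament. For larger $K$, regularity also excludes degenerate ridge points with $\lambda_{k+1}=0$, as in [14]. Such an exclusion is needed for stability, since an arbitrarily small quadratic perturbation turns these points into ordinary ridge points.

Regular functions exist for all $d,k$. In coordinates $(u,w)\in\mathbb R^{k+1}\times\mathbb R^{d-k-1}$ centred in $Q$, take $-(|u|^2-1/16)^2-M|w|^2$ with $M$ large and $K=Q$.

### The constant

For regular $f$ and $x\in R(f)$, define a linear map from symmetric matrices to $\mathbb R^d$ by
$$A_{f,x}S=G_x^+\sum_{i\le k<j}\frac{(v_i^T\nabla f(x))\,(v_i^TSv_j)}{\lambda_i-\lambda_j}\,v_j,$$
where $^+$ denotes the Moore–Penrose inverse. Put $\kappa(f)=\max_{R(f)}|\nabla f|$.

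Let $\operatorname{rad}$ be the radius of the smallest Euclidean ball containing a set, with $\operatorname{rad}\emptyset=0$. For functions $u$ on $\mathbb R^d$, define
$$\mathcal E(A;L,e)=\sup_{y\in L^2_{\rm loc}}\operatorname{rad}\big\{A\nabla^2u(0):\ [u]_\alpha\le L,\ \|u-y\|_{L^2(\mathbb R^d)}\le e\big\}.$$
This is a radius of information in the sense of optimal recovery [12]. Write $\mathcal E(A)=\mathcal E(A;1,1)$. The substitution $u=Lb^\alpha \tilde u(\cdot/b)$ with $b=(e/L)^{2/(2\alpha+d)}$ gives
$$\mathcal E(A;L,e)=L^{\frac{d+4}{2\alpha+d}}e^{\frac{2(\alpha-2)}{2\alpha+d}}\mathcal E(A).$$
Finally, put
$$\Gamma(f)=\max_{x\in R(f)}\mathcal E\big(A_{f,x};L,e(x)\big),\qquad e(x)^2=\frac{2k\sigma^2}{(2\alpha+d)\,p(x)}.$$

When $A$ has rank one, the radius is half the diameter, so the supremum is attained at $y=0$. In the planar setting of [11] this gives
$$\Gamma(f)=L^{\frac3{\alpha+1}}\max_{x\in R(f)}\left[\Big(\frac{\sigma^2}{(\alpha+1)p(x)}\Big)^{\frac{\alpha-2}{2\alpha+2}}\frac{|\nabla f|}{(\lambda_1-\lambda_2)|\nabla\phi|}\ \sup_{[u]_\alpha\le1,\ \|u\|_2\le1}\partial_{v_1}\partial_{v_2}u(0)\right].$$

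For $\alpha>3$, call $\mathcal F\subset\mathcal H$ **admissible** if, in supremum norm, it is nonempty, bounded and relatively open, and its closure consists of regular functions. By (1), the supremum and $C^3$ topologies agree on $\mathcal H$, and $\overline{\mathcal F}$ is compact in $C^3$. By Lemma 1 below, every sufficiently small ball in $\mathcal H$ around a regular function is admissible.

**Theorem 1.** *Let $\alpha>3$, let the errors be Gaussian, and assume (D$_\alpha$). For every admissible $\mathcal F$, the number $\Gamma(\mathcal F)=\sup_{f\in\mathcal F}\Gamma(f)$ lies in $(0,\infty)$, and*
$$\lim_{n\to\infty}\ \psi_n^{-1}\inf_{\hat S}\sup_{f\in\mathcal F}\mathbb E_f\,d_H(\hat S,R(f))=\Gamma(\mathcal F).$$
*More precisely:*

*(a) There are an estimator $\hat R$ and a radius $\hat r$, not depending on $\mathcal F$, such that for every $\epsilon>0$,*
$$\inf_{f\in\mathcal H}\mathbb P_f\{d_H(\hat R,R(f))\le\hat r\}\to1,\qquad \inf_{f\in\mathcal F}\mathbb P_f\{\hat r\le(\Gamma(f)+\epsilon)\psi_n\}\to1.$$
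*Also $\mathbb E_f\,d_H(\hat R,R(f))\le(\Gamma(f)+o(1))\psi_n$ uniformly on $\mathcal F$.*

*(b) For every $r<\Gamma(\mathcal F)$ and every sequence of possibly randomized estimators $\hat S$,*
$$\inf_{f\in\mathcal F}\mathbb P_f\{d_H(\hat S,R(f))\le r\psi_n\}\to0.$$

Part (b) has two consequences for $r<\Gamma(\mathcal F)$. A posterior draw is a randomized estimator, so no posterior contracts within $r\psi_n$ uniformly on $\mathcal F$. Also, any confidence ball with coverage $1-\gamma$ on $\mathcal F$ has radius above $r\psi_n$ with probability at least $1-\gamma-o(1)$ at some $f\in\mathcal F$. Thus $\hat r$ is optimal, including its constant.

### The posterior

Let $b_J$ be the vector of tensor-product B-splines of order $q\ge4$ with $J$ equal knot intervals per coordinate. As in [11], the prior is $g=b_J^T\theta$ with $\theta\sim N(\theta_{0,J},\sigma^2\Lambda_J)$. We assume that $\|\theta_{0,J}\|_\infty$ and the absolute row sums of $\Lambda_J^{-1}$ are bounded. These bounds are also used in [11], and they hold for $\theta_{0,J}=0$, $\Lambda_J=I$.

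Let $B_J$ have rows $b_J(X_i)^T$, and put
$$\Sigma_J=(B_J^TB_J+\Lambda_J^{-1})^{-1},\qquad \tilde\theta_J=\Sigma_J(B_J^TY+\Lambda_J^{-1}\theta_{0,J}),\qquad \tilde f_J=b_J^T\tilde\theta_J.$$

Fix $\alpha_0\in[3,q]$; for i.i.d. or grid designs one may take $\alpha_0=3$. Let $\mathcal J$ be the set of powers of two in $[1,1/h_n(\alpha_0)]$, with largest element $\bar J$. At $J=\bar J$, compute the variance estimate of [11],
$$\hat\sigma^2=n^{-1}(Y-B_J\theta_{0,J})^T(B_J\Lambda_JB_J^T+I)^{-1}(Y-B_J\theta_{0,J}).$$
The posterior $\Pi_J(\cdot\mid Y)$ is the law of $g=b_J^T\theta$ with $\theta\sim N(\tilde\theta_J,\hat\sigma^2\Sigma_J)$. With $t_J=(\|\Sigma_J\|_{\rm op}\log n)^{1/2}$, set
$$\hat J=\min\big\{J\in\mathcal J:\ \|\tilde f_J-\tilde f_{J'}\|_\infty\le4\hat\sigma(t_J+t_{J'})\ \text{ for all }J'\in\mathcal J,\ J'>J\big\}.$$

**Theorem 2.** *Assume (D$_{\alpha_0}$) and $\mathbb E\exp(t|\varepsilon_1|)<\infty$ for some $t>0$. Let $\alpha\in[\alpha_0,q]$, and let $\mathcal K$ be a $C^3$-compact set of regular functions with bounded $[f]_\alpha$. There is $C$ such that*
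$$\sup_{f\in\mathcal K}\mathbb E_f\,\Pi_{\hat J}\Big(d_H(R(g),R(f))>C\big(\kappa(f)h^{\alpha-2}+h^{\alpha-1}\big)\ \Big|\ Y\Big)\to0.$$
*The same bound holds for $d_H(R(\tilde f_{\hat J}),R(f))$ with probability tending to one, uniformly on $\mathcal K$.*

**Theorem 3.** *Assume (D$_{\alpha_0}$) and Gaussian errors. Let $\alpha\in(\alpha_0,q]$, and let $f$ be regular with $[f]_\alpha<\infty$ and $\kappa(f)>0$. Take $J=\lceil(n\log^3n)^{1/(2\alpha+d)}\rceil$. For $0<\gamma<1$, let $r_\gamma$ be the $(1-\gamma)$-quantile of $d_H(R(g),R(\tilde f_J))$ under $\Pi_J(\cdot\mid Y)$. Then*
$$\mathbb P_f\{d_H(R(f),R(\tilde f_J))\le r_\gamma\}\to1-\gamma,\qquad r_\gamma=O_P\big(\psi_n(\log n)^{\frac{2(d+4)}{2\alpha+d}}\big).$$

## 3. Perturbation of a ridge

Let $N_x$ be the range of $G_x^+$, and let $\pi_x=G_x^+G_x$ be the orthogonal projection onto it. Define the seminorm
$$\|u\|_f=\max_{x\in R(f)}|A_{f,x}\nabla^2u(x)|.$$
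Given a fixed $a\ge1$, call $u\in C^2(Q)$ **small** if $\|D^iu\|_\infty\le h^{\alpha-i}\log^an$ for $0\le i\le3$. For $i=3$ we only require the corresponding Lipschitz bound on $\nabla^2u$.

**Lemma 1.** *Regular functions form an open subset of $C^3(Q)$. The ridge of a regular function is a compact $k$-dimensional $C^1$ manifold with normal spaces $N_x$. The following hold uniformly for $f$ in a $C^3$-compact set of regular functions.*

*(i) For $0<t\le1$, $R(f)$ can be covered by $Ct^{-k}$ balls of radius $t$.*

*(ii) Let $\|u\|_{C^2}\le c$. For each $x\in R(f)$ there is $z\in R(f+u)$, and for each $z\in R(f+u)$ there is $x\in R(f)$, such that*
$$z-x\in N_x,\qquad |z-x|\le C\big(\|\nabla u\|_\infty+\kappa(f)\|\nabla^2u\|_\infty\big).$$

*(iii) Suppose also that $\alpha>3$ and $[f]_\alpha$ is bounded. If $u$ is small, $x\in R(f)$, $z\in R(f+u)$ and $|z-x|\le\psi_n\log^{a+1}n$, then*
$$\pi_x(z-x)=A_{f,x}\nabla^2u(x)+O(\psi_nn^{-c}). \tag{2}$$
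*If $u$ and $u'$ are small, then*
$$d_H(R(f+u),R(f+u'))=\|u-u'\|_f+O(\psi_nn^{-c}). \tag{3}$$

**Proof.** By compactness it suffices to work in a $C^3$-neighbourhood $\mathcal U$ of one regular $f_0$. Choose $\rho,s_0,c>0$ and $\mathcal U$ so that the closed $3\rho$-neighbourhood of $R(f_0)$ lies inside $K$, and so that on it, for $f\in\mathcal U$ and $\|u\|_{C^2}\le c$:

- the quantities $-\lambda_{k+1}$ and $\lambda_k-\lambda_{k+1}$ for $f+u$ are bounded below by a positive constant;
- the $(d-k)$-th singular value of $DF_f$ is at least $s_0$;
- if $|z-x|\le\rho$, then $\|DF_f(z)-DF_f(x)\|\le s_0/4$ and $\|P_{f+u}(z)-P_f(x)\|<1$.

The ridge condition is closed and $K$ is compact. After shrinking $\mathcal U$ and $c$, every point of $R(f+u)$ is therefore within $\rho/2$ of $R(f_0)$.

Let $x\in R(f)$. Differentiating $F_f=P_fF_f$ gives $G_x=P_f(x)G_x$. Hence $G_x$ has rank exactly $d-k$, its range is that of $P_f(x)$, and $\|G_x^+\|\le1/s_0$.

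For $|\xi|\le\rho$, the bound on the projections shows that $G_x^+$ is injective on the range of $P_{f+u}(x+\xi)$. Thus $x+\xi\in R(f+u)$ if and only if $G_x^+F_{f+u}(x+\xi)=0$. This equation reads
$$\pi_x\xi+r_1(\xi)+r_2(\xi)=0, \tag{4}$$
where
$$r_1(\xi)=G_x^+\{F_f(x+\xi)-G_x\xi\},\qquad r_2(\xi)=G_x^+\{P_{f+u}\nabla u+(P_{f+u}-P_f)\nabla f\}(x+\xi).$$
The map $r_1$ vanishes at $0$ and is $\frac14$-Lipschitz.

Take $u=0$. The implicit function theorem gives the manifold assertion. Any two solutions of (4) satisfy $|\pi_x(\xi-\xi')|\le|\xi-\xi'|/4$. So projection onto the tangent space is bi-Lipschitz on $R(f)\cap\mathbb B(x,\rho)$, which proves (i).

A spectral projection is a smooth function of the matrix while the spectral gap stays positive. Put $\delta=\|\nabla u\|_\infty+\kappa(f)\|\nabla^2u\|_\infty$. Since $|\nabla f(x+\xi)|\le\kappa(f)+C|\xi|$, for $c$ sufficiently small we have
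$$|r_2(\xi)|\le C_1\delta+|\xi|/4.$$
Every solution $\xi\in N_x$ of (4) therefore has $|\xi|\le2C_1\delta$. Also, the continuous map $-r_1-r_2$ sends the ball of radius $2C_1\delta$ in $N_x$ into itself. Brouwer's theorem gives a solution, proving the first half of (ii).

Apply this with base function $f_0$. After shrinking $\mathcal U$, each $R(f)$ is nonempty and $d_H(R(f),R(f_0))\le\rho/2$. In particular, all $f\in\mathcal U$ are regular. Any $z\in R(f+u)$ is now within $\rho$ of $R(f)$, and a nearest point $x$ satisfies $z-x\in N_x$. This completes (ii).

The derivative of the spectral projection in the direction $S$ is
$$\dot P[S]=\sum_{i\le k<j}\frac{v_i^TSv_j}{\lambda_j-\lambda_i}(v_iv_j^T+v_jv_i^T),$$
so $A_{f,x}S=-G_x^+\dot P[S]\nabla f(x)$. Under the hypotheses of (iii), $DF_f$ is Hölder continuous with exponent $\nu=\min(1,\alpha-3)$. Hence $|r_1(\xi)|\le C|\xi|^{1+\nu}$, and
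$$|r_2(\xi)+A_{f,x}\nabla^2u(x)|\le C\big\{\|\nabla u\|_\infty+\|\nabla^2u\|_\infty^2+|\xi|(\|\nabla^2u\|_\infty+\|D^3u\|_\infty)\big\}.$$
Each error term is at most $\psi_n$ times a positive power of $h$ times a power of $\log n$. So (4) gives (2).

For the upper bound in (3), use (ii) to match points of the two ridges that have the same base point $x$, and apply (2). For the lower bound, let $x$ attain $\|u-u'\|_f$ and take $z\in R(f+u)$ as in (ii). Let $z'$ be a point of $R(f+u')$ nearest to $z$. Both are within $C\psi_n\log^an$ of $x$, so (2) gives
$$|z-z'|\ge|\pi_x(z-z')|\ge\|u-u'\|_f-O(\psi_nn^{-c}).\qquad\blacksquare$$

**Properties of $\Gamma$.** Taylor's formula on the unit ball gives $\|\nabla^2u(0)\|\le C(\|u\|_2+[u]_\alpha)$. Applying this to differences shows that $\mathcal E(A)<\infty$. The radius is subadditive under sums of sets, and the choice $y=0$ shows that $\mathcal E(A)>0$ for $A\ne0$. So $\mathcal E$ is a norm on a finite-dimensional space, and is continuous.

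The pseudoinverse is continuous on matrices of fixed rank, so $A_{f,x}$ is continuous in $(f,x)$. By (ii), $\Gamma$ is continuous on the regular functions. Hence $\Gamma(\mathcal F)<\infty$.

Taking $S=v_iv_j^T+v_jv_i^T$ shows that $A_{f,x}\ne0$ whenever $\nabla f(x)\ne0$. By Sard's theorem, an arbitrarily small linear perturbation of $f\in\mathcal F$ has only isolated critical points in the interior of $Q$. Its ridge has dimension $k\ge1$, so it contains a noncritical point. Hence $\Gamma(\mathcal F)>0$.

## 4. Proof of Theorem 1(a)

### Step 1: construction

We invert local tests on the residuals, in the spirit of [6]. The sharp tests for a candidate $g$ are made only along its own ridge. This is why $k$, rather than $d$, appears in the numerator of $e(x)^2$.

Choose integers $\omega=\omega_n\to\infty$, with $\omega=O(\log\log n)$, so slowly that (D$_\alpha$) holds for cubes of side at least $h/(2\omega)$. Partition $Q$ into congruent cubical cells of side $s\in[h/(2\omega),h/\omega]$. For a cell $I$ containing $n_I$ design points, put
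$$Z_I(g)=\frac1{\sigma\sqrt{n_I}}\sum_{X_i\in I}(Y_i-g(X_i)).$$

The window $\mathcal W(I)$ consists of the cells whose index differs from that of $I$ by at most $\omega^2$ in each coordinate. It has at most $w_n=(2\omega^2+1)^d=o(\log n)$ cells. Let $N(g)$ be the number of cells meeting $R(g)$.

Let $\mathcal C^0$ be the set of $g\in\mathcal H$ with $\max_I|Z_I(g)|\le\log n$. Let $\mathcal C^1$ be the set of $g\in\mathcal C^0$ such that
$$\Big(\sum_{I'\in\mathcal W(I)}Z_{I'}(g)^2\Big)^{1/2}\le\sqrt{w_n}+\sqrt{2\log\big(N(g)\log^2n\big)}\quad\text{for every }I\text{ meeting }R(g). \tag{5}$$
Let $\mathcal C$ be the first nonempty set among $\mathcal C^1,\mathcal C^0,\mathcal H$. Choose $\hat R$ to minimize
$$\sup_{g\in\mathcal C}d_H(S,R(g))$$
over the nonempty subsets $S$ of $Q\cap n^{-1}\mathbb Z^d$, and let $\hat r$ be the minimum. These statistics are Lebesgue measurable, because projections of Borel sets are.

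Under $\mathbb P_f$, the $Z_I(f)$ are independent standard normal variables, and the cells meeting $R(f)$ are nonrandom. A standard normal vector in $\mathbb R^w$ satisfies $\mathbb P(|Z|>\sqrt w+t)\le\exp(-t^2/2)$. So for large $n$ and every $f\in\mathcal H$,
$$\mathbb P_f(f\notin\mathcal C^0)\le2n\exp(-\tfrac12\log^2n),\qquad \mathbb P_f(f\in\mathcal C^0\setminus\mathcal C^1)\le\log^{-2}n. \tag{6}$$
This proves the coverage assertion. The remaining estimates are uniform over $f\in\overline{\mathcal F}$.

### Step 2: localization

Suppose $f,g\in\mathcal C^0$ and put $u=g-f$. Since $n_I\ge c\,\omega^{-d}h^{-2\alpha}\log n$, the average of $u$ over the design points of any cell has absolute value at most
$$2\sigma n_I^{-1/2}\log n=o(h^\alpha\log n).$$
By continuity, $u$ takes this average value somewhere in the cell. Hence
$$\|u\|_\infty\le o(h^\alpha\log n)+\sqrt d\,h\|\nabla u\|_\infty.$$
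Apply (1) with $i=1$ and $t$ a large multiple of $h$, and absorb the resulting multiple of $\|u\|_\infty$. This gives $\|u\|_\infty=o(h^\alpha\log n)$. By (1) with $t=h$, $u$ is small with $a=1$. Lemma 1(ii) and $\alpha>3$ now give
$$d_H(R(g),R(f))\le C\psi_n\log n=o(s). \tag{7}$$

By Lemma 1(i), $N(g)\le Cs^{-k}$. By (7), each $x\in R(f)$ is within $o(s)$ of a cell meeting $R(g)$. So if $f\in\mathcal C^0$, $g\in\mathcal C^1$ and $x\in R(f)$, then (5) gives
$$\sum_{I:\ I\cap\mathbb B(x,\omega h/4)\ne\emptyset}Z_I(g)^2\le\Big(\frac{2k}{2\alpha+d}+o(1)\Big)\log n. \tag{8}$$

### Step 3: reduction to one point

Suppose $f\in\mathcal C^1$. For $x\in R(f)$, let
$$V_x=\{A_{f,x}\nabla^2(g-f)(x):g\in\mathcal C^1\},$$
and let $c_x$ be the centre of the smallest ball containing $V_x$. By Lemma 1(ii) and (2), every $R(g)$ with $g\in\mathcal C^1$ is within Hausdorff distance $\sup_x\operatorname{rad}V_x+o(\psi_n)$ of the set $\{x+c_x:x\in R(f)\}$. Rounding this set to the grid costs at most $\sqrt d/n=o(\psi_n)$. Therefore
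$$\hat r\le\sup_{x\in R(f)}\operatorname{rad}V_x+o(\psi_n). \tag{9}$$

### Step 4: the limit problem

We claim that, uniformly over $f\in\overline{\mathcal F}$ and over all data for which $f\in\mathcal C^1$,
$$\sup_{x\in R(f)}\operatorname{rad}V_x\le(\Gamma(f)+o(1))\psi_n. \tag{10}$$

By Helly's theorem, the radius of a bounded subset of $\mathbb R^d$ is the supremum of the radii of its subsets with at most $d+1$ points. Suppose (10) fails. Then there is $\epsilon>0$ and, along a subsequence, there are data vectors, functions $f_n\in\overline{\mathcal F}\cap\mathcal C^1$ and $g_{n,0},\dots,g_{n,d}\in\mathcal C^1$, and points $x_n\in R(f_n)$ with
$$\operatorname{rad}\{\psi_n^{-1}A_{f_n,x_n}\nabla^2(g_{n,j}-f_n)(x_n):0\le j\le d\}\ge\Gamma(f_n)+\epsilon. \tag{11}$$
We may assume that $f_n\to f_\infty$ in $C^3$ and $x_n\to x_\infty\in R(f_\infty)$.

Let $\mathsf T_n$ be the Taylor polynomial of $f_n$ of degree $\ell$ at $x_n$. Put $g_{n,*}=f_n$ and
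$$u_{n,j}(t)=h^{-\alpha}(g_{n,j}-\mathsf T_n)(x_n+ht),\qquad j\in\{*,0,\dots,d\}.$$
The domains of these functions exhaust $\mathbb R^d$. We have $[u_{n,j}]_\alpha\le L$ and $|u_{n,*}(t)|\le C|t|^\alpha$. The vectors in (11) are $A_{f_n,x_n}\nabla^2u_{n,j}(0)$.

For a function $u$ of $t$, let $\bar u$ be the step function whose value on each rescaled cell is the average of $u$ over the rescaled design points in that cell. Define the step function $y_n$ in the same way from the numbers $h^{-\alpha}(Y_i-\mathsf T_n(X_i))$.

For cells within $O(h)$ of $x_n$, we have $n_I=(1+o(1))np(x_\infty)s^d$. Also $nh^{2\alpha+d}=\log n$. Thus (8) gives, for every fixed $M$ and every $j$ including $*$,
$$\limsup_n\int_{|t|\le M}(y_n-\bar u_{n,j})^2\,dt\le e(x_\infty)^2. \tag{12}$$
The case $j=*$ shows that $y_n$ is bounded in $L^2_{\rm loc}$. Hence so is each $\bar u_{n,j}$.

Let $\mathsf P_{n,j}$ be the Taylor polynomial of $u_{n,j}$ of degree $\ell$ at $0$. Since $|u_{n,j}-\mathsf P_{n,j}|\le C|t|^\alpha$, the step functions $\bar{\mathsf P}_{n,j}$ are bounded in $L^2(\mathbb B(0,1))$. The rescaled cells have side at most $1/\omega$, so equivalence of norms on polynomials gives
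$$\|\mathsf P_{n,j}-\bar{\mathsf P}_{n,j}\|_{L^2(\mathbb B(0,1))}\le C\omega^{-1}\|\mathsf P_{n,j}\|_{L^2(\mathbb B(0,1))}.$$
The coefficients of $\mathsf P_{n,j}$ are therefore bounded.

By the Arzelà–Ascoli theorem and weak compactness, along a further subsequence $u_{n,j}\to u_j$ in $C^\ell_{\rm loc}$ and $y_n\to y$ weakly in $L^2_{\rm loc}$. Then $[u_j]_\alpha\le L$, and $\bar u_{n,j}\to u_j$ locally uniformly. Use weak lower semicontinuity in (12) and let $M\to\infty$ to get $\|u_j-y\|_2\le e(x_\infty)$.

The left side of (11) therefore converges to a number at most $\mathcal E(A_{f_\infty,x_\infty};L,e(x_\infty))\le\Gamma(f_\infty)$. This contradicts the continuity of $\Gamma$, and proves (10).

### Step 5: conclusion

Equations (6), (9) and (10) prove the assertion about $\hat r$. For the risk, consider three cases.

- If $f\in\mathcal C^1$, the loss is at most $\hat r\le(\Gamma(f)+o(1))\psi_n$.
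- If $f\in\mathcal C^0\setminus\mathcal C^1$, then $\mathcal C\subset\mathcal C^0$. By (7), both $\hat r$ and the loss are $O(\psi_n\log n)$.
- Otherwise the loss is at most $\sqrt d$.

By (6), the last two cases contribute $o(\psi_n)$ to the risk. $\blacksquare$

## 5. Proof of Theorem 1(b)

We need to localize functions while increasing their Hölder seminorm arbitrarily little. A logarithmic cutoff does this, including for integer $\alpha$.

**Lemma 2.** *Let $u$ be defined on $\mathbb R^d$ or on a cube, with $[u]_\alpha<\infty$. Let $r_0>0$, put $\langle x\rangle=\max(|x|,r_0)$, and suppose $\|D^iu(x)\|\le M\langle x\rangle^{\alpha-i}$ for $i\le\ell$. Let $\varphi:\mathbb R\to[0,1]$ be smooth with bounded derivatives. Suppose that $\tau\ge1$ and that $\chi(x)=\varphi(\tau^{-1}\log|x|)$ is constant on $|x|\le r_0$. Then*
$$[\chi u]_\alpha\le[u]_\alpha+CM/\tau,$$
*where $C$ does not depend on $\tau$ or $r_0$.*

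**Proof.** For $1\le i\le\ell+1$ we have $\|D^i\chi(x)\|\le C\tau^{-1}\langle x\rangle^{-i}$. By the Leibniz rule,
$$D^\ell(\chi u)=\chi D^\ell u+w,\qquad \|Dw(x)\|\le CM\tau^{-1}|x|^{\beta-1}.$$
The integral of $|x|^{\beta-1}$ over any segment of length $t$ is at most $Ct^\beta$. So $w$ has $\beta$-Hölder seminorm at most $CM/\tau$.

For $|x'|\le|x|$,
$$|\chi(x)-\chi(x')|\le\frac C\tau\log\frac{\langle x\rangle}{\langle x'\rangle}\le\frac C\tau\log\Big(1+\frac{|x-x'|}{\langle x'\rangle}\Big)\le\frac {C'}\tau\,\frac{|x-x'|^\beta}{\langle x'\rangle^\beta}.$$
Write the increment of $\chi D^\ell u$ as
$$\chi(x)\{D^\ell u(x)-D^\ell u(x')\}+\{\chi(x)-\chi(x')\}D^\ell u(x').$$
Its norm is at most $([u]_\alpha+CM/\tau)|x-x'|^\beta$. $\blacksquare$

We may assume $r>0$. Choose $f_0\in\mathcal F$ and $x_0\in R(f_0)$ with $\mathcal E(A_0;L,e(x_0))>r$, where $A_0=A_{f_0,x_0}$.

### Step 1: compactly supported alternatives

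By Helly's theorem there are $y$ and $u_0,\dots,u_d$, feasible in the definition of $\mathcal E(A_0;L,e(x_0))$, with $\operatorname{rad}\{A_0\nabla^2u_j(0)\}_j>r$. Each $u_j$ satisfies the growth condition of Lemma 2 with $r_0=1$ and some finite $M$.

Multiply $y$ and all the $u_j$ by $(1-\epsilon)\chi$, where $\varphi=1$ on $(-\infty,0]$ and $\varphi=0$ on $[1,\infty)$. Take $\epsilon$ small and then $\tau$ large. Finally approximate the new $y$ in $L^2$ by a continuous function. We obtain compactly supported $u_0,\dots,u_d$ and a compactly supported continuous $y$ with
$$[u_j]_\alpha\le L,\qquad \|u_j-y\|_2<e(x_0),\qquad \operatorname{rad}\{A_0\nabla^2u_j(0)\}_j>r. \tag{13}$$
Let $\mathbb B(0,M_0)$ contain all their supports.

### Step 2: a locally polynomial base function

Let $\mathsf T$ be the Taylor polynomial of $f_0$ of degree $\ell$ at $x_0$. Now take $\varphi=0$ on $(-\infty,-2]$ and $\varphi=1$ on $[-1,\infty)$, and put
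$$f_1=\mathsf T+(1-\epsilon)\,\chi(\cdot-x_0)\,(f_0-\mathsf T).$$
Lemma 2, with $r_0=\exp(-2\tau)$ and $M=CL$, gives $[f_1]_\alpha\le(1-\epsilon)(L+C/\tau)$. Also $\|f_1-f_0\|_\infty\le C(\epsilon+\exp(-\alpha\tau))$. Fix $\epsilon$ small and then $\tau$ large, so that $[f_1]_\alpha<L$ and $f_1\in\mathcal F$.

Since $\ell\ge3$, the derivatives of $f_1$ and $f_0$ at $x_0$ agree through order three. Hence $x_0\in R(f_1)$ and $A_{f_1,x_0}=A_0$.

By (13) and continuity, there are $\rho,\delta>0$ and $r'>r$ such that $f_1=\mathsf T$ on $\mathbb B(x_0,2\rho)\subset Q$ and, for every $z\in R(f_1)\cap\mathbb B(x_0,\rho)$,
$$\operatorname{rad}\{A_{f_1,z}\nabla^2u_j(0)\}_j\ge r',\qquad \frac{p(z)}{2\sigma^2}\max_j\|u_j-y\|_2^2\le\frac{k-3\delta}{2\alpha+d}. \tag{14}$$

### Step 3: the hypotheses

Let $M>2M_0$ be a large constant. Since $R(f_1)$ is a $k$-dimensional manifold, we can choose $N\ge ch^{-k}$ points $z_1,\dots,z_N\in R(f_1)\cap\mathbb B(x_0,\rho/2)$ at mutual distances at least $Mh$. For $\mathbf j\in\{0,\dots,d\}^N$, put
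$$g_{\mathbf j}=h^\alpha\sum_{m=1}^Nu_{j_m}\big((\cdot-z_m)/h\big),\qquad f_{\mathbf j}=f_1+g_{\mathbf j}.$$

We first check that $[g_{\mathbf j}]_\alpha\le L$. An increment of $D^\ell g_{\mathbf j}$ involves at most one summand, unless its endpoints lie in two different balls $\mathbb B(z_m,M_0h)$. In that case the endpoints are at least $(M-2M_0)h$ apart, and for $M$ large the increment is at most
$$2h^\beta\max_j\|D^\ell u_j\|_\infty\le L((M-2M_0)h)^\beta.$$

Next, $[f_{\mathbf j}]_\alpha\le L$ for large $n$. There are three cases for a pair of points.

- If both lie in $\mathbb B(x_0,2\rho)$, then $D^\ell f_1$ takes the same value at both.
- If neither lies in $\mathbb B(x_0,\rho)$, then $D^\ell g_{\mathbf j}$ vanishes at both.
- Otherwise they are at least $\rho$ apart, and we use $[f_1]_\alpha<L$ and $\|D^\ell g_{\mathbf j}\|_\infty=O(h^\beta)$.

Since $\mathcal F$ is relatively open, all the $f_{\mathbf j}$ belong to $\mathcal F$ for large $n$. Each $g_{\mathbf j}$ is small.

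### Step 4: every estimate excludes one value in each coordinate

Let $S$ be a nonempty closed set, and let $\hat z_m$ be a point of $S$ nearest to $z_m$. By (14), there is an index $j_m^*(S)$ such that
$$\big|\psi_n^{-1}\pi_{z_m}(\hat z_m-z_m)-A_{f_1,z_m}\nabla^2u_{j_m^*(S)}(0)\big|\ge r'.$$

Suppose $d_H(S,R(f_{\mathbf j}))\le r\psi_n$. Lemma 1(ii) gives $|\hat z_m-z_m|\le C\psi_n$. There is also $z\in R(f_{\mathbf j})$ with $|z-\hat z_m|\le r\psi_n$. Applying (2) to $z_m$ and $z$ gives
$$\big|\psi_n^{-1}\pi_{z_m}(\hat z_m-z_m)-A_{f_1,z_m}\nabla^2u_{j_m}(0)\big|\le r+o(1).$$
So for large $n$, uniformly in $S$ and $\mathbf j$,
$$d_H(S,R(f_{\mathbf j}))\le r\psi_n\quad\Longrightarrow\quad j_m\ne j_m^*(S)\ \text{ for every }m. \tag{15}$$

### Step 5: the Bayes probability of success

Give $\mathbf j$ the uniform prior. Let $Y^{(m)}$ be the observations with design points in $\mathbb B(z_m,M_0h)$, and let $p_{m,j}$ be their density when $j_m=j$. The pairs $(j_m,Y^{(m)})$ are independent, and the remaining observations are independent of all of them. So the posterior of $\mathbf j$ is a product measure.

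By (15), any estimate has posterior probability of success at most $\prod_m\{1-\min_j\mathbb P(j_m=j\mid Y^{(m)})\}$. Taking expectations gives
$$\min_{\mathbf j}\mathbb P_{f_{\mathbf j}}\{d_H(\hat S,R(f_{\mathbf j}))\le r\psi_n\}\le\prod_{m=1}^N\Big(1-\frac1{d+1}\int\min_jp_{m,j}\Big). \tag{16}$$

Let $p_{m,y}$ be the Gaussian density obtained by using $y$ in place of $u_j$. Under $p_{m,y}$, we have $p_{m,j}/p_{m,y}=\exp(\zeta_j-\Delta_j^2/2)$, where $\zeta_j\sim N(0,\Delta_j^2)$ and
$$\Delta_j^2=\frac{h^{2\alpha}}{\sigma^2}\sum_i(u_j-y)^2\Big(\frac{X_i-z_m}h\Big)=\Big(\frac{p(z_m)}{\sigma^2}\|u_j-y\|_2^2+o(1)\Big)\log n.$$
The last equality holds uniformly in $m$, by (D$_\alpha$) and uniform continuity of $u_j-y$. By (14), $\Delta=\max_j\Delta_j$ satisfies $\Delta^2/2\le(k-2\delta)\log(1/h)$ for large $n$.

By Chebyshev's inequality and a union bound, all the $\zeta_j$ are at least $-\sqrt{2(d+1)}\,\Delta$ with probability at least $1/2$. Hence, for large $n$,
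$$\int\min_jp_{m,j}\ge\tfrac12\exp\big(-\Delta^2/2-C\Delta\big)\ge h^{k-\delta}.$$
The right side of (16) is thus at most $\exp(-ch^{-\delta})$, which tends to zero. This proves (b). Parts (a) and (b) together give the limit of the minimax risk. $\blacksquare$

## 6. Proof of Theorem 2

### Spline facts

We use the following standard facts [17, Chapters 4 and 12]. The B-splines are nonnegative, sum to one, and have supports of diameter $O(1/J)$ with bounded overlap. The dyadic spline spaces are nested. A spline $g=b_J^T\theta$ satisfies
$$\|g\|_2^2\asymp J^{-d}|\theta|^2,\qquad |\theta_l|\le C\sup_{\operatorname{supp}b_{J,l}}|g|,\qquad \|D^ig\|_\infty\le CJ^i\|g\|_\infty\quad(i\le3). \tag{17}$$
If $\alpha\le q$ and $\|f\|_\infty+[f]_\alpha\le C$, there is a spline $f_J=b_J^T\theta_J^*$ with
$$\|\theta_J^*\|_\infty\le C,\qquad \|D^i(f-f_J)\|_\infty\le CJ^{i-\alpha}\quad(i\le\min(3,\ell)). \tag{18}$$

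The next estimates follow the approach of Yoo and Ghosal [18]. They are uniform over $f\in\mathcal K$ and integers $J\le1/h_n(\alpha_0)$. In this range $J^d/n\le n^{-c}$.

### The covariance matrix

Divide each knot cell into $M^d$ equal subcubes. By equivalence of norms on polynomials, the oscillation of $g^2$ on a subcube is at most $C/M$ times the average of $g^2$ over the knot cell. Fix $M$ large. Then (D$_{\alpha_0}$) gives $\int g^2d\mu_n\asymp\|g\|_2^2$. By (17), the eigenvalues of $H=B_J^TB_J$ are of order $nJ^{-d}$. So the eigenvalues of $\Sigma_J$ are of order $J^d/n$, and
$$t_J\asymp(J^d\log n/n)^{1/2}.$$

Let $\lambda$ be the largest eigenvalue of $H$, and expand $H^{-1}=\lambda^{-1}\sum_{m\ge0}(I-H/\lambda)^m$; compare [4]. The $m$-th power has at most $C(m+1)^d$ nonzero entries per row, each at most $(1-c)^m$ in absolute value. So $\|H^{-1}\|_{\infty\to\infty}\le CJ^d/n$. Since $\Sigma_J=(I+H^{-1}\Lambda_J^{-1})^{-1}H^{-1}$, the same bound holds for $\Sigma_J$.

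### Bias

With $\mathbf f=(f(X_i))_i$,
$$\mathbb E_f\tilde\theta_J-\theta_J^*=\Sigma_J\{B_J^T(\mathbf f-B_J\theta_J^*)+\Lambda_J^{-1}(\theta_{0,J}-\theta_J^*)\}.$$
The columns of $B_J$ have sums $O(nJ^{-d})$, so
$$\|\mathbb E_f\tilde f_J-f_J\|_\infty\le C(J^{-\alpha}+J^d/n). \tag{19}$$

### Noise

Each coordinate of $\Sigma_JB_J^T\varepsilon$ has the form $\sum_iw_i\varepsilon_i$, with $\sum_iw_i^2\le\|\Sigma_J\|_{\rm op}$ and $\max_i|w_i|\le\|\Sigma_J\|_{\rm op}$. For $t$ near zero, $\log\mathbb E\exp(t\varepsilon_1)\le\sigma^2t^2$.

Apply Chernoff's bound with parameter $(\log n/\|\Sigma_J\|_{\rm op})^{1/2}/\sigma$. This is allowed because its product with each $|w_i|$ is at most $t_J/\sigma\to0$. We get $\mathbb P(|\sum_iw_i\varepsilon_i|>2\sigma t_J)\le2/n$. There are $o(n)$ coordinates in total over $J\in\mathcal J$. So, with probability tending to one,
$$\|\tilde f_J-\mathbb E_f\tilde f_J\|_\infty\le2\sigma t_J\quad\text{for all }J\in\mathcal J. \tag{20}$$
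The same holds for any one deterministic $J$ in the stated range. A Gaussian union bound likewise gives
$$\Pi_J(\|g-\tilde f_J\|_\infty>2\hat\sigma t_J\mid Y)\le1/n. \tag{21}$$

### The variance estimate

At $J=\bar J$,
$$n\hat\sigma^2=\min_\theta\big\{|Y-B_J\theta|^2+(\theta-\theta_{0,J})^T\Lambda_J^{-1}(\theta-\theta_{0,J})\big\}.$$
For an upper bound, take $\theta=\theta_J^*$. For a lower bound, drop the penalty, and note that the projection of $\varepsilon$ onto the column space of $B_J$ has expected squared length $O(J^d)$. These give
$$\hat\sigma=|\varepsilon|/\sqrt n+O_P\big(\bar J^{-\alpha}+(\bar J^d/n)^{1/2}\big)=\sigma+O_P(n^{-c}). \tag{22}$$

### Conclusion

By (18) and (19), there is $C_0\ge1$ such that $\|\mathbb E_f\tilde f_J-f\|_\infty\le\sigma t_J$ whenever $J\in\mathcal J$ and $J\ge C_0/h$. Let $J^*$ be the least such $J$, or $\bar J$ if there is none. In both cases $J^*\asymp1/h$.

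Work on the event that (20) holds and $3\sigma/4\le\hat\sigma\le2\sigma$. If $J^*<\bar J$, then $\|\tilde f_J-f\|_\infty\le3\sigma t_J$ for all $J\ge J^*$ in $\mathcal J$, so $J^*$ passes the test defining $\hat J$. If $J^*=\bar J$, it passes trivially. Thus $\hat J\le J^*$, and
$$\|\tilde f_{\hat J}-f_{J^*}\|_\infty\le4\hat\sigma(t_{\hat J}+t_{J^*})+\|\tilde f_{J^*}-f_{J^*}\|_\infty\le Ch^\alpha.$$

By (21), a posterior draw satisfies $\|g-f_{J^*}\|_\infty\le Ch^\alpha$ with posterior probability at least $1-1/n$. The difference $g-f_{J^*}$ is a spline at resolution $J^*$. So (17) and (18) give
$$\|\nabla(g-f)\|_\infty\le Ch^{\alpha-1},\qquad \|\nabla^2(g-f)\|_\infty\le Ch^{\alpha-2}.$$
The same bounds hold for $\tilde f_{\hat J}$. Lemma 1(ii) finishes the proof. $\blacksquare$

## 7. Proof of Theorem 3

Since $\alpha>\alpha_0$, the estimates of Section 6 apply to this $J$ for large $n$. Put
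$$v_n=(J^{d+4}/n)^{1/2},\qquad \epsilon_n=(\log n)^{-5/4}.$$
The choice of $J$ gives
$$J^{2-\alpha}\le v_n(\log n)^{-3/2},\qquad v_n\sqrt{\log n}\asymp\psi_n(\log n)^{\frac{2(d+4)}{2\alpha+d}}.$$
Let $W=b_J^T\zeta$ with $\zeta\sim N(0,\sigma^2\Sigma_J)$ independent of the data, and let $Z=\|W\|_f$. By (17) and a Gaussian union bound, $Z\le Cv_n\sqrt{\log n}$ with probability tending to one.

### Step 1: both distances are close to $Z$ in law

A posterior draw can be written $g=\tilde f_J+(\hat\sigma/\sigma)W$. By (17)–(22), both $\tilde f_J-f$ and $g-f$ are small, for a suitable fixed $a$, with probability tending to one. Equations (3) and (22) give
$$d_H(R(g),R(\tilde f_J))=Z+o_P(\epsilon_nv_n). \tag{23}$$

The coefficient noise $\Sigma_JB_J^T\varepsilon$ is Gaussian with covariance $\sigma^2(\Sigma_J-\Sigma_J\Lambda_J^{-1}\Sigma_J)$. Adding an independent $N(0,\sigma^2\Sigma_J\Lambda_J^{-1}\Sigma_J)$ vector produces a copy of $\zeta$. The spline with these added coefficients has Hessian $O_P(J^{d+2}\sqrt{\log n}/n)$ in supremum norm.

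By (17)–(19), the Hessian of the bias is $O(J^{2-\alpha}+J^{d+2}/n)$. Both errors are $o_P(\epsilon_nv_n)$. So (3) gives
$$d_H(R(f),R(\tilde f_J))=Z'+o_P(\epsilon_nv_n), \tag{24}$$
where $Z'$ has the law of $Z$.

### Step 2: anti-concentration

We show that
$$\sup_t\mathbb P(|Z-t|\le\epsilon_nv_n)\to0. \tag{25}$$
We use Nazarov's inequality [3, Lemma A.1]. It states that if $m\ge2$ centred jointly Gaussian variables have standard deviations at least $s$, then their maximum lies in any given interval of length $t$ with probability at most $Ct\sqrt{\log m}/s$.

Choose $x\in R(f)$ with $\nabla f(x)\ne0$. Then there are a symmetric matrix $S$ and a unit vector $w$ with $w^TA_{f,x}S>0$. The quadratic $z\mapsto\frac12J^2(z-x)^TS(z-x)$ is a spline. By (17), its coefficients on the boundedly many B-splines whose supports contain $x$ are $O(1)$.

The functional $u\mapsto w^TA_{f,x}\nabla^2u(x)$ takes a value at least $cJ^2$ on this quadratic. Its vector of values on the B-splines therefore has length at least $cJ^2$. The eigenvalue bound for $\Sigma_J$ shows that $\xi_1=w^TA_{f,x}\nabla^2W(x)$ has standard deviation at least $cv_n$.

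Now $Z$ is the supremum of $w^TA_{f,x}\nabla^2W(x)$ over $x\in R(f)$ and $|w|=1$. The pairs $(x,w^TA_{f,x})$ form a bounded subset of a fixed Euclidean space. Take a $1/n$-net of this set with at most $n^{C_1}$ elements, including the two pairs that give $\pm\xi_1$. Let $Z_*$ be the maximum over the net. With probability tending to one, $\nabla^2W$ is bounded by one and is $1$-Lipschitz. On that event $|Z-Z_*|\le C/n=o(\epsilon_nv_n)$.

Fix $\delta>0$. For $t\le\delta v_n$, the inequality $Z_*\ge|\xi_1|$ gives
$$\mathbb P(|Z_*-t|\le2\epsilon_nv_n)\le C\delta+o(1).$$

For $t>\delta v_n$, discard the variables whose standard deviation is below $t/(4\sqrt{C_1\log n})$. The probability that any discarded variable exceeds $t/2$ is at most $n^{-C_1}$. For large $n$ we have $2\epsilon_nv_n<t/2$, so Nazarov's inequality for the remaining variables gives
$$\mathbb P(|Z_*-t|\le2\epsilon_nv_n)\le n^{-C_1}+C\delta^{-1}\epsilon_n\log n=o(1).$$
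Letting $\delta\to0$ proves (25).

### Step 3: quantiles

Let $\Phi_n$ be the distribution function of $Z$ and $z_n(\cdot)$ its quantile function. By (25), the largest jump of $\Phi_n$ tends to zero.

By (23), (25) and Markov's inequality, the posterior distribution function of $d_H(R(g),R(\tilde f_J))$ differs from $\Phi_n$ by $o_P(1)$ in supremum norm. So for each sufficiently small $\delta>0$, with probability tending to one,
$$z_n(1-\gamma-\delta)\le r_\gamma\le z_n(1-\gamma+\delta).$$
In particular $r_\gamma=O_P(v_n\sqrt{\log n})$, which is the stated bound on the radius.

By (24) and (25), the sampling distribution function of $d_H(R(f),R(\tilde f_J))$ differs from $\Phi_n$ by $o(1)$ in supremum norm. The coverage probability therefore lies between $1-\gamma-\delta-o(1)$ and $1-\gamma+\delta+o(1)$. Letting $\delta\to0$ completes the proof. $\blacksquare$
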